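\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle{#1}\rangle}

\title[Wave equation with nonlinear damping]{Diffusion phenomena and exact energy decay for the wave equation with nonlinear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the large-time behavior of solutions to $u_{tt}-\Delta u+|u_t|^{m-1}u_t=0$ in $\R^N$, $N\ge2$, for localized data of arbitrary size and for a range of exponents containing $1<m\le (N+2)/(N+1)$. Every such solution is approximated in the energy norm by a self-similar solution of $|v_t|^{m-1}v_t=\Delta v$. The energy equals $(c+o(1))t^{-d}$, and $c>0$ for an open set of data. The exponent $d$ is given by a nonlinear eigenvalue problem. The proof treats $u_{tt}$ as a perturbation and combines weighted energy estimates with barriers for the parabolic equation.
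\end{abstract}
\keywords{Nonlinear damping; diffusion phenomena; energy decay; anomalous exponent}
\maketitle

\section{Introduction}
\footnote[0]{2020 Mathematics Subject Classification. 35L71; 35B40; 35C06; 35K55}

Let $N\ge2$ and $1<m<1+2/N$. We consider the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
u_{tt}-\Delta u+g(u_t)=0,&x\in\R^N,\ t>0,\\
u(x,0)=u_0(x),\ u_t(x,0)=u_1(x),&x\in\R^N,
\end{cases}
\end{equation}
where $u$ is real-valued and $g(s)=|s|^{m-1}s$. Throughout the paper we write
\[
k=\frac2{m-1}>N,\qquad q=m+1=\frac{2k+2}{k},\qquad \nu=2k+2-N .
\]
The data are assumed to satisfy
\begin{equation}\label{ini}
(u_0,u_1)\in H^1\times L^2,\qquad
\sup_{R>0}R^{\nu}\int_{|x|>R}(|\nabla u_0|^2+u_1^2)\,dx<\infty .
\end{equation}
This includes all compactly supported data of finite energy. No condition is imposed on size, sign or symmetry. By the monotonicity method of Lions and Strauss \cite{LS}, there is a unique solution
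\begin{equation}\label{sol}
u\in C([0,\infty);H^1)\cap C^1([0,\infty);L^2),\qquad u_t\in L^q(\R^N\times(0,\infty)),
\end{equation}
and its energy $E(t;u)=\frac12\int(u_t^2+|\nabla u|^2)\,dx$ is nonincreasing. We want to find the exact rate at which the energy decays, and the shape of $u$ for large $t$.

The natural candidate for a limit equation is
\begin{equation}\label{h}
g(v_t)=\Delta v .
\end{equation}
Indeed, for $T,L>0$ the function
\begin{equation}\label{scale}
u^{T,L}(x,t)=L^kT^{-(k+2)/2}u(Lx,Tt)
\end{equation}
solves
\begin{equation}\label{dwe}
\ep^2u_{tt}-\Delta u+g(u_t)=0
\end{equation}
with $\ep=L/T$. If $u$ spreads over a distance $L=T^\beta$ in time $T$, with $\beta<1$, then $\ep\to0$ as $T\to\infty$. Scaling alone does not identify $\beta$, because \eqref{h} is invariant under \eqref{scale} for all $T$ and $L$.

For linear damping the picture is well understood. Matsumura \cite{Ma} obtained the decay rates of the heat equation, and the approximation by a solution of the heat equation, called the diffusion phenomenon, was established in \cite{HL,Ni} among many other papers. For space-dependent coefficients we mention Todorova and Yordanov \cite{TY09}. Sobajima and Wakasugi \cite{SW} proved the diffusion phenomenon for coefficients that grow at infinity; see \cite{AGRS} for recent decay estimates in that setting.

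For nonlinear damping, Mochizuki and Motai \cite{MM} proved logarithmic decay of the energy for $1<m\le1+2/N$, and found solutions whose energy does not decay for $m>1+2/(N-1)$. Todorova and Yordanov \cite{TY07} used parabolic effects of the damping to obtain an algebraic upper bound for $N\ge3$ and $1<m\le(N+2)/(N+1)$. Further algebraic upper bounds are due to Wakasa and Yordanov \cite{WY} for $N=1$ and to Daoulatli \cite{Da} in exterior domains. Small solutions with $N=2$, $m=3$ were analyzed in \cite{KMS}. To our knowledge, neither the exact decay rate nor an asymptotic profile has been found for any $N\ge2$ and $1<m<1+2/N$.

To describe the profile, put, for $0<\gamma<k$,
\begin{equation}\label{exp}
\beta=\frac{k+2}{2(k-\gamma)},\qquad \alpha=\beta\gamma,\qquad
d=\beta(2\gamma+2-N)=\beta\nu-k-2 .
\end{equation}
Then $t^{-\alpha}f(|x|t^{-\beta})$ solves \eqref{h} whenever $f$ solves
\begin{equation}\label{ode}
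f''+\frac{N-1}{r}f'+g(\alpha f+\beta rf')=0,\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}

\begin{proposition}\label{prof}
There is exactly one $\gamma\in(0,k)$ for which the solution of \eqref{ode} is positive and $r^kf(r)$ has a finite positive limit as $r\to\infty$. It satisfies $N-2<\gamma<N$.
\end{proposition}

From now on $\gamma,\alpha,\beta,d$ and $f$ refer to this solution. We set
\[
f_\lambda(x)=(\operatorname{sgn}\lambda)|\lambda|^kf(|\lambda x|),\qquad
V_\lambda(x,t)=t^{-\alpha}f_\lambda(xt^{-\beta})\qquad(\lambda\in\R).
\]
Each $V_\lambda$ solves \eqref{h}. The inequality $\beta<1$ is equivalent to $\gamma<k/2-1$. Hence
\[
\beta<1\quad\text{if } m\le\frac{N+2}{N+1},\qquad\qquad
\beta>1\quad\text{if } m\ge\frac{N}{N-1}.
\]
We can now state the main theorem.

\begin{theorem}\label{thm1}
Assume $\beta<1$, which holds in particular for $1<m\le(N+2)/(N+1)$.
\begin{itemize}
\item[(i)] For all data satisfying \eqref{ini} there is $\lambda\in\R$ such that, as $t\to\infty$,
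\begin{equation}\label{dp}
\|\nabla(u-V_\lambda)(t)\|_2^2+\|u_t(t)\|_2^2+t^{-2\beta}\|(u-V_\lambda)(t)\|_2^2=o(t^{-d}).
\end{equation}
\item[(ii)] For each $R_0>0$, we have $\lambda\ne0$ on a nonempty open subset of the space of $H^1\times L^2$ data supported in $\bar B(0,R_0)$.
\end{itemize}
\end{theorem}

This gives the exact decay rate.

\begin{corollary}\label{cor}
If $\beta<1$, then
\[
\lim_{t\to\infty}t^dE(t;u)=\tfrac12|\lambda|^{\nu}\|\nabla f_1\|_2^2
\]
for all data satisfying \eqref{ini}. The exponent $d$ cannot be increased, even for data in $C_c^\infty$.
\end{corollary}

For the remaining exponents the method gives an upper bound.

\begin{theorem}\label{thm2}
Assume \eqref{ini}. If $\beta>1$, then $E(t;u)\le Ct^{N-2/(m-1)}$ for $t\ge1$. If $\beta=1$, the same holds with an arbitrarily small loss in the exponent.
\end{theorem}

\begin{remark}\upshape
The condition $\beta<1$ in Theorem \ref{thm1} is necessary. If $\beta\ge1$ and $\lambda\neq0$, a fixed fraction of the energy of $V_\lambda$ lies in $|x|>R_0+t$, where a solution with data supported in $\bar B(0,R_0)$ vanishes. We do not claim that Theorem \ref{thm2} is optimal, and we do not characterize the data with $\lambda=0$.
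\end{remark}

\begin{remark}\upshape
For $m=1$ the profile is a Gaussian, and conservation of mass forces $\gamma=N$, $\beta=1/2$, $d=N/2+1$. For $m>1$ the integral of $V_1$ grows like $t^{\beta(N-\gamma)}$. Exponents selected by an eigenvalue problem in this way are called anomalous. They were found for the degenerate counterpart of \eqref{h}, the dual porous medium equation, by Bernis, Hulshof and V\'azquez \cite{BHV}. For related self-similar solutions of the fast diffusion equation see \cite{FV}.
\end{remark}

The plan of the proof comes from \cite{SW}. There $u_{tt}$ is regarded as a source in the parabolic equation, an integration by parts in time reduces it to $u_t$, and weighted energy estimates control the resulting error. Duhamel's formula is not available for \eqref{h}. We use instead the monotonicity of $g$ and compare $u$ with a new parabolic solution on each dyadic time interval. The difficulty is to keep the errors made at early times from overtaking a solution that is itself decaying.

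In Section 2 we collect estimates for \eqref{h}. In Section 3 we construct the profile and a family of barriers around it. These barriers turn an error into a proportional change of $\lambda$ plus a remainder that decays faster than $V_\lambda$. In Section 4 we prove a weighted energy estimate, uniform in $\ep$, and deduce that solutions of \eqref{dwe} and \eqref{h} differ by a power of $\ep$. In Section 5 we sum the errors and identify the limit. The iteration over scales is in the spirit of \cite{BKL}, and the use of the strong comparison principle to identify the limit follows an idea from the theory of homogeneous parabolic equations \cite{KPV,AT}.

Finally, we fix some notation. We write $\lr x=(1+|x|^2)^{1/2}$, $\varphi=g^{-1}$, $q'=q/m=(2k+2)/(k+2)$ and $D=k+2-N$. The norm of $L^p(\R^N)$ is $\|\cdot\|_p$, and $B(x,R)$ is the open ball. Positive constants $C,c$ may change from line to line, and their dependence on $N$ and $m$ is not indicated. We fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[1,\infty)$.

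\section{Estimates for the parabolic problem}

\subsection{Reduction to the fast diffusion equation}
If $v$ solves \eqref{h}, then $w=\Delta v$ solves $w_t=\Delta\varphi(w)$. This is the fast diffusion equation with exponent $1/m\in((N-2)/N,1)$. We use the following known facts.

\begin{lemma}\label{fde}
Let $w_0\in C_c^\infty$. There is a bounded distributional solution $w\in C([t_0,\infty);L^1)$ of $w_t=\Delta\varphi(w)$ with $w(t_0)=w_0$ and the following properties.
\begin{itemize}
\item[(i)] $\|w(t)\|_p$ is nonincreasing in $t$ for every $p\in[1,\infty]$.
\item[(ii)] $w$ is continuous for $t>t_0$.
\item[(iii)] For $t_0\le s<t$ and $R>0$, with $\vartheta=(k+2)/(2D)$,
\[
|w(x,t)|\le C(t-s)^{-N\vartheta}\Big(\int_{B(x,4R)}|w(y,s)|\,dy\Big)^{2\vartheta}
+C\Big(\frac{t-s}{R^2}\Big)^{(k+2)/2}.
\]
\end{itemize}
\end{lemma}

For existence and (i) see \cite{BC,Va}, and for (ii) see \cite{DB,Sa}. Part (iii) is the local estimate of Herrero and Pierre \cite{HP}. It applies to signed solutions because $|w|$ is dominated by the solution with data $|w(s)|$.

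Given $v_0\in C_c^\infty$, take $w_0=\Delta v_0$ and put $v(t)=v_0+\int_{t_0}^t\varphi(w(s))\,ds$. Then $\Delta v=w$, so $v$ solves \eqref{h}. We call it \emph{the solution with data $v_0$ at time $t_0$}. Since $m<2$, we have $v_t\in L^\infty_tL^2_x$, and $v$ is bounded in $H^2$ on bounded time intervals. In particular,
\begin{equation}\label{pen}
\frac{d}{dt}\,\frac12\|\nabla v\|_2^2=-\|v_t\|_q^q=-\|\Delta v\|_{q'}^{q'},\qquad
\|\nabla v\|_2^2\le\|v\|_q\|\Delta v\|_{q'} .
\end{equation}

\subsection{Pointwise estimates}
We need an interpolation inequality.

\begin{lemma}\label{int}
Let $h\in H^1$ satisfy $\int_{|x|>R}|\nabla h|^2dx\le M(1+R)^{-\nu}$ for all $R\ge0$. Then, with $C=C(M)$,
\[
\int_{|x|>R}h^2dx\le C(1+R)^{N-2k},\qquad \|h\|_2\le C\|\nabla h\|_2^{1-2/\nu}.
\]
If also $|h|+\lr x|\nabla h|\le M\lr x^{-k}$ and $0\le\mu<k$, then $|h(x)|\le C\|\nabla h\|_2^{c}\lr x^{-\mu}$ with $c=c(\mu)>0$.
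\end{lemma}

\begin{proof}
Integrating $\operatorname{div}(xh^2)$ over $|x|>R$ gives
\[
\|h\|_{L^2(|x|>R)}\le\tfrac2N\|x\cdot\nabla h\|_{L^2(|x|>R)}.
\]
Since $2-\nu=N-2k<0$, a dyadic decomposition proves the first inequality. With $R=0$ we get $\|h\|_2^2\le C(\rho^2\|\nabla h\|_2^2+\rho^{2-\nu})$ for every $\rho>0$, and optimizing in $\rho$ proves the second. Under the additional assumption, $\|h\|_\infty\le C\|h\|_2^{2/(N+2)}$ and $|h|\le\|h\|_\infty^{1-\mu/k}(M\lr x^{-k})^{\mu/k}$.
\end{proof}

\begin{proposition}\label{point}
Let $v$ be the solution with data in $C_c^\infty$ at time $1/2$, and let $K\ge2$. Suppose that for all $R\ge0$,
\begin{equation}\label{tail}
\sup_{1/2\le t\le K}\int_{|x|>R}|\nabla v|^2dx+\int_{1/2}^K\int_{|x|>R}|v_t|^q\,dx\,dt\le M(1+R)^{-\nu}.
\end{equation}
Then
\begin{equation}\label{pw}
|v|+\lr x|\nabla v|+\lr x^2|\Delta v|\le C(M,K)\lr x^{-k}\qquad(1\le t\le K).
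\end{equation}
\end{proposition}

\begin{proof}
Fix $x$ and put $R=\lr x/16$. We have $|w|^{q'}=|v_t|^q$. By \eqref{tail} and H\"older's inequality there is $s\in(1/2,3/4)$ with
\[
\int_{B(x,4R)}|w(y,s)|\,dy\le CR^{N/q-\nu/q'}=CR^{-D}.
\]
Lemma \ref{fde}(iii) now gives $|\Delta v(x,t)|\le C\lr x^{-k-2}$. Lemma \ref{int} gives $\|v(t)\|_{L^2(B(x,R))}\le CR^{N/2-k}$. The interior estimate for the Poisson equation on $B(x,R)$ yields the bounds for $v$ and $\nabla v$.
\end{proof}

\subsection{Comparison}
A \emph{classical solution} on $[t_0,t_1]$ is a solution $v$ of \eqref{h} such that $v$, $v_t$ and the distributional Laplacian $\Delta v$ are continuous, and $v\to0$ uniformly as $|x|\to\infty$. The solutions in Proposition \ref{point} and the functions $V_\lambda$ are classical on $[1,K]$.

A continuous function $B$ is a \emph{supersolution} if two conditions hold. First, $\liminf_{|x|\to\infty}B\ge0$ uniformly in $t$. Second, near each point there is a function $\tilde B\ge B$, of class $C^2$ in $x$ and $C^1$ in $t$, such that $\tilde B=B$ and $\tilde B_t\ge\varphi(\Delta\tilde B)$ at that point. We call $B$ a \emph{subsolution} if $-B$ is a supersolution.

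\begin{lemma}\label{comp}
Let $v$ be a classical solution and $B$ a supersolution on $[t_0,t_1]$, with $t_0>0$. If $v\le B$ at $t=t_0$, then $v\le B$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
Otherwise, for some $\eta>0$, the function $v-B-\eta t$ reaches zero for the first time at some point $(x',t')$ with $t'>t_0$. At this point $v_t\ge\tilde B_t+\eta$. Also $\Delta v\le\Delta\tilde B$ there, because a function whose Laplacian is continuous and positive near $x'$ cannot have a local maximum at $x'$. Thus $v_t=\varphi(\Delta v)\le\tilde B_t$, a contradiction.
\end{proof}

Since $g$ is odd, the corresponding statement holds for subsolutions.

\section{Related elliptic problem: the profile and its barriers}

\subsection{Proof of Proposition \ref{prof}}
In this proof $\gamma$ is again a free parameter. The substitution $f(r)=F(\beta^{m/2}r)$ turns \eqref{ode} into
\[
F''+\frac{N-1}rF'+g(\gamma F+rF')=0,\qquad F(0)=1,\quad F'(0)=0 .
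\]
Let $\gamma\in[N-2,N]$, and put $\sigma=\gamma+2-N$ and $H=\gamma F+rF'$. Then
\begin{equation}\label{FH}
rF'=H-\gamma F,\qquad H'=\sigma F'-rg(H).
\end{equation}
The local solution, obtained from the integral equation, is global because $(F^2+H^2)'\le C(F^2+H^2)/r$. It depends continuously on $\gamma$. Let a dot denote $r\,d/dr$, and put $X=r^kF$ and $Y=-r^kH=(k-\gamma)X-\dot X$. Then
\begin{equation}\label{XY}
\ddot X=(k+D)\dot X-kDX+g(Y),\qquad \dot Y=(k+\sigma)Y+\sigma\gamma X-g(Y).
\end{equation}

\smallskip\noindent{\bf Step 1 (shooting).}
For small $r>0$ we have $X>0$ and $\dot X>0$. Define $\kappa_\gamma>0$ by $g((k-\gamma)\kappa_\gamma)=kD\kappa_\gamma$. At a point where $X>0$ and $\dot X=0$, the sign of $\ddot X$ is that of $X-\kappa_\gamma$.

Let $\mathcal A$ be the set of $\gamma$ for which $\dot X$ has a zero in $(0,\infty)$. At the first zero $\ddot X\le0$. Equality would put the trajectory at an equilibrium, which is impossible. So the zero is transversal, $X<\kappa_\gamma$ there, and $\mathcal A$ is open in $[N-2,N]$.

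Let $\mathcal B$ be the set of $\gamma$ for which $X$ exceeds $\kappa_\gamma$ before $\dot X$ vanishes. This set is also open, and it is disjoint from $\mathcal A$. If $\gamma=N-2$, then \eqref{FH} gives $H\ge0$, so $\dot X\ge(k-\gamma)X$ and $\gamma\in\mathcal B$. We show in Step 2 that $N\in\mathcal A$. Consequently some $\gamma\in(N-2,N)$ lies in neither set.

For this $\gamma$ we have $\dot X>0$ and $X\le\kappa_\gamma$ everywhere. By \eqref{XY}, $Y$ is bounded, and hence so are $\dot X$ and $\ddot X$. Therefore $X$ has a positive limit and $\dot X\to0$. Then $\ddot X$ converges by \eqref{XY}, and its limit must be zero.

\smallskip\noindent{\bf Step 2 ($N\in\mathcal A$).}
Let $\gamma=N$ and suppose that $\dot X>0$ everywhere. Then $F>0$ and $\xi:=-rF'/F<k$.

Suppose first that $H>0$ everywhere. Then $r^{N-1}F'$ is negative and decreasing, so $F(r)\ge F(r)-F(2r)\ge cr^{2-N}$ for $r\ge1$. On the other hand $H'\le-rg(H)$ gives $H\le Cr^{-k}$, and $(r^NF)'=r^{N-1}H$ gives $F\le Cr^{-N}$. This is a contradiction, so $H$ has a first zero $r_0$.

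Where $F'<0$, define
\[
s=\xi-N=-\frac HF,\qquad b=-\frac{F'}{rF^m},\qquad
\ell=\frac{\log b}{m-1},\qquad \zeta=s-\frac{g(s)}b .
\]
A direct computation gives
\[
\dot s=\xi(2+\zeta),\qquad \dot\ell=\xi+\frac k2\zeta,\qquad \ell(0+)=\log N>0 .
\]
On $(0,r_0]$ we have $F'<0$ and $s\le0$. At a zero of $\ell$ in this interval,
\[
\dot\ell=N-|s|+\frac{|s|^m-|s|}{m-1}\ge N-|s|+|s|\log|s|\ge N-1>0 .
\]
Hence $\ell>0$ on $(0,r_0]$.

Since $s(r_0)=0$ and $\dot s(r_0)=2N$, there is a maximal interval $(r_0,r_1)$ on which $s>0$ and $\ell>s/2$. On it $e^\ell>e^{s/2}>s$, that is, $b>s^{m-1}$ and $\zeta>0$. Therefore
\[
\dot s\ge2N,\qquad \dot\ell-\tfrac12\dot s=\tfrac12(k-\xi)\zeta>0 .
\]
It follows that $r_1=\infty$ and $s\to\infty$, contradicting $\xi<k$.

\smallskip\noindent{\bf Step 3 (uniqueness).}
Let $\gamma\in(0,k)$ be any value with the stated properties. Then $f$ is comparable to $\lr r^{-k}$, and $V_{\tau^\beta}(\cdot,\tau)=\tau^{(k+2)/2}f_1$. By Lemma \ref{comp}, for each $M$ there is $\tau\ge1$ such that every classical solution satisfies
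\begin{equation}\label{shift}
|v(x,1)|\le M\lr x^{-k}\quad\Longrightarrow\quad |v(x,t)|\le V_{\tau^\beta}(x,t+\tau-1)\quad(t\ge1).
\end{equation}
Apply this at $x=0$ to the self-similar solution belonging to a second value $\tilde\gamma$. We obtain $\tilde\alpha\ge\alpha$, and by symmetry $\tilde\alpha=\alpha$. Since $\alpha$ is strictly increasing in $\gamma$, we conclude that $\tilde\gamma=\gamma$. \qed

\medskip
We record what the proof gives. Put $z=-\alpha f-\beta rf'$, so that $g(z)=\Delta f$ and $\pa_tV_1=t^{-\alpha-1}z(|x|t^{-\beta})$. For some $\kappa>0$, as $r\to\infty$,
\begin{equation}\label{asy}
r^kf\to\kappa,\quad r^{k+1}f'\to-k\kappa,\quad r^{k+2}\Delta f\to kD\kappa,\quad r^kz\to\tfrac{k+2}2\kappa .
\end{equation}
Moreover $kf+rf'>0$ on $[0,\infty)$, so $f_\lambda$ is increasing in $\lambda$. Finally, $z(0)<0$ and $z$ has only one zero, because $rH'=-\sigma\gamma F<0$ whenever $H=0$.

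\subsection{Barriers}
Put $\varkappa=(k+3)/(k+2)$. We shall use the inequality
\begin{equation}\label{sec}
|a|^{m-1}|a-b|\le\varkappa\,|g(a)-g(b)|\qquad(a,b\in\R).
\end{equation}
It suffices to check it for $a=1$. It is clear for $b\ge0$. For $b=-y<0$ it follows from
\[
y-y^m\le(1-1/m)\,m^{-1/(m-1)}\le\frac1{k+2}.
\]

For the rest of this subsection assume $\beta<1$, that is, $\gamma<k/2-1$, and put $\mu=(k+\gamma)/2$.

\begin{lemma}\label{ineq}
There are $R_1,\delta>0$ such that, for $r\ge R_1$, we have $z>0$ and
\[
0<\varkappa z^{1-m}\Delta r^{-\mu}\le\Big(\frac{k+2}4-2\delta\Big)r^{-\mu}.
\]
\end{lemma}

\begin{proof}
We have $\Delta r^{-\mu}=\mu(\mu+2-N)r^{-\mu-2}>0$. By \eqref{asy}, $r^{-2}z^{1-m}=r^{-2}z/\Delta f$ tends to $(k+2)/(2kD)$. So it suffices to prove
\[
\Pi:=\frac{4\varkappa\mu(\mu+2-N)}{kD}=\varkappa\Big(1+\frac\gamma k\Big)\Big(1+\frac\sigma D\Big)<2,
\]
where $\sigma=\gamma+2-N$ and $D=k-\gamma+\sigma$. From $\gamma<k/2-1$, $\sigma<2$ and $\sigma\le\gamma$ we get
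\[
\frac\gamma k<\frac{k-2}{2k},\qquad \frac\sigma D<\min\Big\{\frac4{k+6},\frac{k-2}{2k}\Big\}.
\]
If $k\ge6$, the first bound in the minimum gives
\[
\Pi<\frac{(k+3)(3k-2)(k+10)}{2k(k+2)(k+6)}=2-\frac{(k-6)(k^2+k-10)}{2k(k+2)(k+6)}\le2 .
\]
If $2<k\le6$, the second gives
\[
\Pi<\frac{(k+3)(3k-2)^2}{4k^2(k+2)}=2+\frac{(k-6)(k^2+5k-2)}{4k^2(k+2)}\le2 .\qedhere
\]
\end{proof}

Define
\[
\psi(r)=\max\{r,R_1\}^{-\mu},\qquad
\Psi^\pm_{\lambda,\theta}(x)=\lambda^k(f\pm\theta\psi)(\lambda|x|)\qquad(\lambda,\theta>0).
\]
Fix $A>0$ so large that $A\delta(kf+rf')\ge(\alpha+2\delta)\psi$ on $[0,R_1]$.

\begin{proposition}\label{bar}
Let $v$ be a classical solution on $[1,2]$. Put $\tilde v(x)=2^\alpha v(2^\beta x,2)$, $\theta'=2^{-\delta}\theta$ and $\lambda^\pm=\lambda e^{\pm A(\theta-\theta')}$.
\begin{itemize}
\item[(i)] If $v(1)\le\Psi^+_{\lambda,\theta}$, then $\tilde v\le\Psi^+_{\lambda^+,\theta'}$.
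\item[(ii)] If $v(1)\ge\Psi^-_{\lambda,\theta}$ and $\theta\le1/(Ak)$, then $\tilde v\ge\Psi^-_{\lambda^-,\theta'}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\theta(t)=\theta t^{-\delta}$, $\lambda(t)=\lambda e^{\pm A(\theta-\theta(t))}$ and
\[
B^\pm(x,t)=t^{-\alpha}\Psi^\pm_{\lambda(t),\theta(t)}(xt^{-\beta}).
\]
By Lemma \ref{comp} it suffices to show that $B^+$ is a supersolution and $B^-$ a subsolution. Put $r=\lambda(t)|x|t^{-\beta}$. At points with $r\le R_1$ we test with the branch $R_1^{-\mu}$ of $\psi$, and elsewhere with the branch $r^{-\mu}$. This is allowed because $\psi$ is the minimum of the two.

Writing $\lambda,\theta$ for $\lambda(t),\theta(t)$, we compute
\begin{align*}
\pm\frac{t^{\alpha+1}}{\lambda^k\theta}\big(B^\pm_t-\varphi(\Delta B^\pm)\big)
&=-(\alpha+\delta)\psi-\beta r\psi'+A\delta(kf+rf')\pm A\delta\theta(k\psi+r\psi')\\
&\quad\mp\theta^{-1}\big(\varphi(\Delta f\pm\theta\Delta\psi)-z\big).
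\end{align*}
For $r\le R_1$ the last term vanishes, and the first three terms add up to at least $\delta\psi$ by the choice of $A$.

For $r>R_1$ we have $-\alpha\psi-\beta r\psi'=\beta(\mu-\gamma)\psi=\frac{k+2}4\psi$. By \eqref{sec} with $a=z$ and Lemma \ref{ineq}, the last term is at most $(\frac{k+2}4-2\delta)\psi$ in absolute value. So the first three terms and the last again add up to at least $\delta\psi$.

Finally, $0\le k\psi+r\psi'\le k\psi$. The whole expression is therefore at least $\delta\psi$ for the upper sign, and at least $\delta(1-Ak\theta)\psi\ge0$ for the lower sign.
\end{proof}

We also need a quantitative form of the strong comparison principle.

\begin{lemma}\label{hopf}
Let $\lambda>0$ and $1\le t_0<t_1\le2$. Suppose that $\pa_tV_\lambda\ne0$ on $\bar B(x_0,\varrho)\times[t_0,t_1]$. For all $c_0,\rho>0$ there is $c_1>0$ such that, for every classical solution $v$ and every $\eta\ge0$,
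\[
v(t_0)\le V_\lambda(t_0)+\eta-c_0\mathbf 1_{B(x_0,\varrho)}
\quad\Longrightarrow\quad
v(t_1)\le V_\lambda(t_1)+\eta-c_1\mathbf 1_{B(0,\rho)} .
\]
\end{lemma}

\begin{proof}
Write $V=V_\lambda$. Lemma \ref{comp} gives $v\le V+\eta$. Consider $B=V+\eta-\zeta$, where
\[
\zeta=\eta_1(\Gamma-\eta_2),\qquad \Gamma=s^{-b}e^{-a|x-x_0|^2/s},\qquad s=t-t_0+s_0,\quad 0<s_0\le1 .
\]
Then $g(B_t)-\Delta B=\Delta\zeta-p\zeta_t$, where $p=m\int_0^1|V_t-\tau\zeta_t|^{m-1}d\tau$. As long as $|\zeta_t|\le1$, we have $0\le p\le p_1$. By \eqref{sec}, $p\ge p_0>0$ on $B(x_0,\varrho)$. The constants $p_0,p_1$ do not depend on the parameters in $\zeta$. Now
\[
\frac{\Delta\Gamma-p\Gamma_t}{\Gamma}=\frac{a(4a-p)|x-x_0|^2}{s^2}+\frac{pb-2Na}{s}.
\]
Since $s\le2$, this is nonnegative if $a=\max\{p_1,2N/\varrho^2\}$ and $b=2Na/p_0$.

Choose $\eta_2>0$ such that $\Gamma(t_1)\ge2\eta_2$ on $B(0,\rho)$ for all $s_0\in(0,1]$. Next choose $s_0$ so small that $\Gamma(t_0)\le\eta_2$ outside $B(x_0,\varrho)$. Finally choose $\eta_1>0$ so small that $|\zeta_t|\le1$ and $\zeta\le c_0$. Then $B$ is a supersolution with $v(t_0)\le B(t_0)$, and the claim holds with $c_1=\eta_1\eta_2$.
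\end{proof}

\section{Weighted energy estimates for the damped wave equation}

For $\ep\ge0$ put $e_\ep(u)=\frac12(\ep^2u_t^2+|\nabla u|^2)$ and
\[
E_\ep(t;u)=\int e_\ep(u)\,dx,\qquad
G_\ep(t;u)=\sup_{R>0}R^\nu\int_{|x|>R}e_\ep(u)\,dx .
\]
For $\ep>0$, solutions of \eqref{dwe} are taken in the class \eqref{sol}. For $\ep=0$ they are the solutions constructed in Section 2.1. The energy identities below are justified by mollifying in time.

If $u$ solves \eqref{dwe}, then $u^{T,L}$ solves it with $\ep'=\ep L/T$, and
\begin{equation}\label{sc}
E_{\ep'}(t;u^{T,L})=L^\nu T^{-k-2}E_\ep(Tt;u),\qquad
G_{\ep'}(t;u^{T,L})=T^{-k-2}G_\ep(Tt;u).
\end{equation}

\begin{lemma}\label{wen}
There is $C_0=C_0(N,m)\ge1$ such that every solution of \eqref{dwe} with $\ep\ge0$ satisfies, for $t\ge t_0$ and $R>0$,
\[
\int_{|x|>R}e_\ep(u)(t)\,dx+\int_{t_0}^t\int_{|x|>R}|u_t|^q\,dx\,ds
\le C_0\big(G_\ep(t_0;u)+(t-t_0)^{k+2}\big)R^{-\nu}.
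\]
\end{lemma}

\begin{proof}
Take the weight $\Phi=\chi(|x|/R)^{2k+2}$. Then
\[
\frac d{dt}\int\Phi e_\ep(u)\,dx+\int\Phi|u_t|^qdx=-\int u_t\nabla\Phi\cdot\nabla u\,dx .
\]
Since $\frac1q+\frac12=1-\frac1{2k+2}$, we have $|\nabla\Phi|\le CR^{-1}\Phi^{1/q+1/2}\mathbf 1_{B(0,R)}$. By H\"older's inequality the right-hand side is at most
\[
CR^{-\nu/(2k+2)}\Big(\int\Phi|u_t|^qdx\Big)^{1/q}\Big(\int\Phi|\nabla u|^2dx\Big)^{1/2}.
\]
Put $Y(t)=\int\Phi e_\ep(u)\,dx+\frac12\int_{t_0}^t\int\Phi|u_t|^q\,dx\,ds$. Young's inequality gives
\[
Y'\le CR^{-\nu/(k+2)}Y^{(k+1)/(k+2)}.
\]
Hence $Y(t)^{1/(k+2)}\le Y(t_0)^{1/(k+2)}+C(t-t_0)R^{-\nu/(k+2)}$. Since $Y(t_0)\le(R/2)^{-\nu}G_\ep(t_0;u)$, the lemma follows.
\end{proof}

\begin{definition}\upshape
For $0<\ep\le1$ and $M\ge1$, let $\mathcal S(\ep,M)$ be the set of solutions of \eqref{dwe} on $[1/4,\infty)$ with $E_\ep(1/4;u)\le M$ and $G_\ep(1/4;u)\le M$.
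\end{definition}

The next proposition is the step in which $u_{tt}$ is treated as a perturbation.

\begin{proposition}\label{app}
For every $u\in\mathcal S(\ep,M)$ there is a solution $v$ of \eqref{h}, with data in $C_c^\infty$ at time $1/2$, such that $\|\Delta v(1)\|_{q'}^{q'}\le6M$ and the following holds. For every $K\ge2$, the function $v$ satisfies \eqref{pw} and
\begin{equation}\label{close}
\|\nabla(u-v)(t)\|_2^2+\ep^2\|u_t(t)\|_2^2\le C\ep^{1/q}\qquad(1/2\le t\le K),
\end{equation}
with constants depending only on $M$ and $K$.
\end{proposition}

\begin{proof}
{\bf Step 1 (choice of $v$).}
By Lemmas \ref{wen} and \ref{int}, the function $(1-\chi(|x|/\rho))u(x,1/2)$ satisfies the hypothesis of Lemma \ref{int} with a constant independent of $\rho\ge1$. Take $\rho$ large and mollify on a sufficiently small scale. This gives $v_0\in C_c^\infty$ with
\[
\|\nabla(v_0-u(1/2))\|_2^2\le\ep,\qquad \sup_{R>0}R^\nu\int_{|x|>R}|\nabla v_0|^2dx\le C(M).
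\]
Let $v$ be the solution with data $v_0$ at time $1/2$. Then $E_0(1/2;v)\le3M$, so \eqref{pen} and Lemma \ref{fde}(i) give $\|\Delta v(1)\|_{q'}^{q'}\le6M$. Lemma \ref{wen} gives \eqref{tail}, and hence \eqref{pw}.

By Lemma \ref{wen} and H\"older's inequality, for $R\ge1$,
\[
\int_{1/4}^{K+1}\int_{R<|x|<2R}u_t^2\,dx\,dt\le CR^{-2\nu/q+N(1-2/q)}=CR^{N-2k}.
\]
Summing over dyadic $R$, and using the energy identity on the unit ball, we find that $u_t$ is bounded in $L^2\cap L^q$ on $\R^N\times(1/4,K+1)$. The same holds for $v_t$ on $\R^N\times(1/2,K)$.

\smallskip\noindent{\bf Step 2 (time translations).}
Let $0<s\le\ep$ and $y(t)=u(t+s)-u(t)$. Then
\[
\ep^2y_{tt}-\Delta y+P=0,\qquad P=g(u_t(\cdot+s))-g(u_t).
\]
Take $\xi\in C_c^\infty((1/4,1/2))$ with $\xi\ge0$ and $\int\xi=1$. Multiplying by $\xi(t)y$ and integrating by parts in time, we obtain
\[
\iint\xi|\nabla y|^2=\ep^2\iint(\xi y_t^2+\xi'y_ty)-\iint\xi Py .
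\]
On the support of $\xi$, Step 1 bounds $y_t$ in $L^2$ and $P$ in $L^{q'}$, and shows that $y$ is $O(s)$ in $L^2\cap L^q$. Hence $\int\xi E_\ep(t;y)\,dt\le C\ep$.

We have $\frac d{dt}E_\ep(t;y)=-\int Py_t\,dx$ and $Py_t\ge2^{1-m}|y_t|^q$. Therefore
\begin{equation}\label{tr}
\sup_{t\ge1/2}E_\ep(t;y)+\int_{1/2}^\infty\|y_t\|_q^q\,dt\le C\ep .
\end{equation}

\smallskip\noindent{\bf Step 3 (the averaged equation).}
Put $\bar u(t)=\ep^{-1}\int_0^\ep u(t+s)\,ds$. By \eqref{tr}, $E_\ep(t;u-\bar u)\le C\ep$ for $t\ge1/2$. Since $\ep^2\|\bar u_t(t)\|_2^2\le\ep\int_t^{t+\ep}\|u_t\|_2^2\,ds$, we also get $\ep^2\|u_t(t)\|_2^2\le C\ep$ on $[1/2,K]$.

Averaging \eqref{dwe} gives $g(\bar u_t)-\Delta\bar u=r_1+r_2$, where
\[
r_1=\frac1\ep\int_0^\ep\big(g(\bar u_t(t))-g(u_t(t+s))\big)\,ds,\qquad
r_2=-\ep\big(u_t(t+\ep)-u_t(t)\big).
\]
On $\R^N\times(1/2,K)$ we have $\|r_2\|_{L^2}\le C\ep$. We also have $\|r_1\|_{L^{q'}}\le C\ep^{1/q}$, by \eqref{tr}, H\"older's inequality and $|g(a)-g(b)|\le m(|a|+|b|)^{m-1}|a-b|$. Finally, the monotonicity of $g$ yields
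\[
\frac d{dt}\,\frac12\|\nabla(\bar u-v)\|_2^2\le\int(r_1+r_2)(\bar u_t-v_t)\,dx .
\]
Integrating from $1/2$ and using Step 1 proves \eqref{close}.
\end{proof}

\section{Proof of the diffusion phenomena}

In Sections 5.1--5.3 we assume $\beta<1$. For $u\in\mathcal S(\ep,M_0)$ and $j\ge0$ put
\[
u^{(j)}(x,t)=2^{j\alpha}u(2^{j\beta}x,2^jt),\qquad \ep_j=2^{-j(1-\beta)}\ep .
\]
This is the scaling \eqref{scale} with $T=2^j$ and $L=T^\beta$, which leaves each $V_\lambda$ fixed. By \eqref{sc} and Lemma \ref{wen},
\begin{equation}\label{ren}
E_{\ep_j}(t;u^{(j)})=2^{jd}E_\ep(2^jt;u),\qquad G_{\ep_j}(1/4;u^{(j)})\le C_0(M_0+1).
\end{equation}

\subsection{Accumulation of the errors}
Let $M\ge M_0$, and suppose that $u^{(j)}\in\mathcal S(\ep_j,M)$ for all $j\le J$, where $J\le\infty$. Let $v^{(j)}$ be given by Proposition \ref{app}; for $j=0$ we apply it with the constant $M_0$. Put
\[
h_j=v^{(j)}(\cdot,1),\qquad \tilde h_j=2^\alpha v^{(j)}(2^\beta\cdot,2).
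\]
By \eqref{close}, both $h_{j+1}$ and $\tilde h_j$ approximate $u^{(j+1)}(1)$. So \eqref{pw} and Lemma \ref{int} give
\begin{equation}\label{err}
|h_{j+1}-\tilde h_j|\le a_j\psi(|x|)\quad(j<J),\qquad a_j:=C(M)\ep_j^{\,c},\qquad \sum_{j\ge0}a_j\le C(M)\ep^c .
\end{equation}
Let $\omega(\lambda)=\max\{\lambda^{-k},\lambda^{\mu-k}\}$. This function is decreasing, and $\psi(r)\le\omega(\lambda)\lambda^k\psi(\lambda r)$.

\begin{lemma}\label{iter}
\begin{itemize}
\item[(i)] Suppose $h_i\le\Psi^+_{\lambda,\theta}$, and put $\Theta=\theta+\omega(\lambda)\sum_{j\ge i}a_j$. Then for $i\le j\le J$ we have $h_j\le\Psi^+_{\lambda_j,\theta_j}$ with $\lambda\le\lambda_j\le\lambda e^{A\Theta}$ and $\theta_j\le\Theta$. The same statement holds for $-h_j$.
\item[(ii)] Suppose $h_0\ge\Psi^-_{1,\theta}$ and $\theta+\omega(1/2)\sum_ja_j\le1/(Ak)$. Then for $j\le J$ we have $h_j\ge\Psi^-_{\lambda_j,\theta_j}$ with $1/2\le\lambda_j\le1$.
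\end{itemize}
In both cases $\theta_j\to0$ if $J=\infty$.
\end{lemma}

\begin{proof}
For (i), start from $(\lambda_i,\theta_i)=(\lambda,\theta)$ and define
\[
\theta_{j+1}=2^{-\delta}\theta_j+\omega(\lambda)a_j,\qquad
\lambda_{j+1}=\lambda_j\exp\big(A(1-2^{-\delta})\theta_j\big).
\]
Then $\theta_j\le\Theta$ and $(1-2^{-\delta})\sum_j\theta_j\le\Theta$. The inequality for $h_j$ follows by induction from Proposition \ref{bar}(i) and \eqref{err}.

For (ii), use the same recursion with $\omega(1/2)$ in place of $\omega(\lambda)$ and $-A$ in place of $A$. Then $\theta_j\le1/(Ak)$ and $\lambda_j\ge e^{-1/k}\ge1/2$, so Proposition \ref{bar}(ii) applies at each step.
\end{proof}

\begin{proposition}\label{bound}
For each $M_0\ge1$ there are $M$ and $\ep_*>0$ such that, if $\ep\le\ep_*$ and $u\in\mathcal S(\ep,M_0)$, then $u^{(j)}\in\mathcal S(\ep_j,M)$ for all $j\ge0$.
\end{proposition}

\begin{proof}
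Take $M\ge\max\{2^dM_0,\,C_0(M_0+1)\}$, to be enlarged below. By \eqref{ren} the claim holds for $j=0,1$. Suppose it holds up to $j+1$.

By \eqref{pw}, $|h_0|\le\Psi^+_{1,\theta}$ for some $\theta=\theta(M_0)$. If $\ep_*$ is small in terms of $M$, then $\sum a_i\le1$. Lemma \ref{iter}(i) then gives $|h_j|\le C_1\psi$, where $C_1$ depends on $M_0$ but not on $M$. Since $\mu q>k>N$, the function $\psi(|x|)$ lies in $L^q$. Using \eqref{close}, \eqref{pen} and $\|\Delta h_j\|_{q'}^{q'}\le6M$, we obtain
\[
E_{\ep_{j+2}}(1/4;u^{(j+2)})=4^dE_{\ep_j}(1;u^{(j)})
\le4^dC_1\|\psi\|_q(6M)^{1/q'}+C(M)\ep_*^{1/q}.
\]
The right-hand side is at most $M$ if we first choose $M$ large and then $\ep_*$ small. This closes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}(i)}
Let $u$ solve \eqref{dw} with data satisfying \eqref{ini}. By \eqref{sc} and Lemma \ref{wen}, $u^{T,1}\in\mathcal S(1/T,2C_0)$ for all large $T$. The scaling \eqref{scale} maps the family $\{V_\lambda\}$ onto itself. It therefore suffices to prove \eqref{dp} for a solution $u$ as in Proposition \ref{bound}.

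By \eqref{pw} and $\mu<k$, the sequence $(h_j)$ is precompact in the norm $\sup|h|/\psi$. Let $\mathcal L$ be the set of its limit points. We first note the following property:
\begin{equation}\label{P}
h\in\mathcal L,\quad h\le\Psi^+_{\lambda,\theta}\quad\Longrightarrow\quad
h'\le f_{\lambda\exp(A\theta)}\ \text{ for all }h'\in\mathcal L .
\end{equation}
Indeed, for each $\eta>0$ there are arbitrarily large $i$ with $h_i\le\Psi^+_{\lambda,\theta+\eta}$. Apply Lemma \ref{iter}(i) from such an index, and let $i\to\infty$ and $\eta\to0$.

By \eqref{P}, the number
\[
\Lambda=\inf\{\lambda>0:\ h\le f_\lambda\text{ for all }h\in\mathcal L\}
\]
is finite, and $h\le f_\Lambda$ for all $h\in\mathcal L$. We claim that $\mathcal L=\{f_\Lambda\}$ if $\Lambda>0$.

Suppose instead that $h_j\to h\ne f_\Lambda$ along a subsequence. Since $\pa_tV_\Lambda(\cdot,1)$ vanishes only on one sphere, there are a ball $B(x_0,\varrho)$ and numbers $c_0>0$, $t_1\in(1,2)$ such that
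\[
h\le f_\Lambda-c_0\mathbf 1_{B(x_0,\varrho)},\qquad
\pa_tV_\Lambda\ne0\ \text{ on }\bar B(x_0,\varrho)\times[1,t_1].
\]
Apply Lemma \ref{hopf} to $v^{(j)}$ on $[1,t_1]$ with $\eta=\|h_j-h\|_\infty$. Then apply it on $[t_1,2]$ with a small ball about the origin, where $\pa_tV_\Lambda<0$. The constants obtained do not depend on $j$. So any limit point $\tilde h$ of $\tilde h_j$ along our subsequence satisfies $\tilde h<f_\Lambda$ everywhere. By \eqref{err}, $\tilde h\in\mathcal L$.

By \eqref{asy}, $\pa_\lambda f_\lambda\le C\lambda^{-1}|x|^{-k}$. Hence, for $\Lambda/2\le\lambda<\Lambda$ and $|x|\ge\rho\ge1$,
\[
f_\Lambda(x)\le\Psi^+_{\lambda,\theta}(x),\qquad \theta=C_\Lambda\rho^{\mu-k}(\Lambda-\lambda),
\]
with $C_\Lambda$ independent of $\rho$ and $\lambda$. Fix $\rho$ so large that $AC_\Lambda\rho^{\mu-k}\le1/(2\Lambda)$. Then take $\lambda$ so close to $\Lambda$ that $\tilde h\le f_\lambda$ on $\bar B(0,\rho)$. Now $\tilde h\le\Psi^+_{\lambda,\theta}$ everywhere, and \eqref{P} gives
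\[
\Lambda\le\lambda\exp\Big(\frac{\Lambda-\lambda}{2\Lambda}\Big)<\Lambda .
\]
This contradiction proves the claim.

The same argument applies to $-u$. If the number $\Lambda$ vanishes for both $u$ and $-u$, then $\mathcal L=\{0\}$. In every case, $h_j\to f_\lambda$ uniformly for some $\lambda\in\R$.

Comparison with $V_\lambda\pm\|h_j-f_\lambda\|_\infty$ shows that $v^{(j)}\to V_\lambda$ uniformly on $\R^N\times[1,2]$. By \eqref{pw},
\[
\|\nabla(v^{(j)}-V_\lambda)\|_2^2\le\|v^{(j)}-V_\lambda\|_\infty\|\Delta(v^{(j)}-V_\lambda)\|_1\to0 .
\]
Together with \eqref{close} and Lemmas \ref{wen} and \ref{int}, this gives
\[
\sup_{1\le t\le2}\Big(\|(u^{(j)}-V_\lambda)(t)\|_{H^1}^2+\ep_j^2\|\pa_tu^{(j)}(t)\|_2^2\Big)\to0 .
\]
In the original variables this is \eqref{dp}. \qed

\subsection{Proof of Theorem \ref{thm1}(ii) and Corollary \ref{cor}}
The limit in Corollary \ref{cor} follows from \eqref{dp}, since $\|\nabla V_\lambda(t)\|_2^2=|\lambda|^\nu\|\nabla f_1\|_2^2\,t^{-d}$.

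Let $\eta>0$ be small. Choose $\rho\ge1$ so that $u_*=(1-\chi(|x|/\rho))V_1(x,1/4)$ satisfies $\|\nabla(u_*-V_1(1/4))\|_2\le\eta$. Let $u$ solve \eqref{dwe} with $\ep=\eta$ and with data at time $1/4$ that are supported in $\bar B(0,2\rho)$ and sufficiently close to $(u_*,0)$ in $H^1\times L^2$. By \eqref{asy}, $u\in\mathcal S(\ep,M_0)$ with $M_0$ independent of $\eta$, and $E_\ep(1/4;u-V_1)\le C\eta^2$.

The difference $y=u-V_1$ solves
\[
\ep^2y_{tt}-\Delta y+g(u_t)-g(\pa_tV_1)=-\ep^2\pa_t^2V_1 ,
\]
and $\pa_t^2V_1$ is bounded in $L^2$ on $[1/4,1]$. Since $g$ is monotone, the energy inequality gives $E_\ep(1;y)\le C\eta^2$. By \eqref{close}, \eqref{pw} and Lemma \ref{int}, we get $h_0\ge\Psi^-_{1,\theta}$ with $\theta\le C\eta^c$. For small $\eta$, Proposition \ref{bound} and Lemma \ref{iter}(ii) apply, and they show that $\lim h_j\ge f_{1/2}$. Thus $\lim t^dE_\ep(t;u)>0$.

The function $U(x,t)=\ep^{-(k+2)/2}u(x,\ep t+1/4)$ solves the equation in \eqref{dw}, and $\lim t^dE(t;U)>0$. So $\lambda\ne0$ on an open set of data supported in $\bar B(0,2\rho)$. The scaling \eqref{scale} with $T=L=2\rho/R_0$ preserves the equation and replaces $2\rho$ by $R_0$. The open set contains data in $C_c^\infty$, which completes the proof of the corollary as well. \qed

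\subsection{Proof of Theorem \ref{thm2}}
Put $M_0=2C_0$. Let $U\in\mathcal S(\ep,M_0)$, and let $v$ be given by Proposition \ref{app}. By \eqref{pw} at $t=1$ and \eqref{shift}, we have $\|v(t)\|_q\le Ct^{N\beta/q-\alpha}$ for $t\ge1$. Since $d=m+q\alpha-N\beta>0$, \eqref{pen} gives
\[
\frac d{dt}E_0(t;v)\le-c\,t^{d/m-1}E_0(t;v)^{1+1/m}.
\]
Hence $E_0(t;v)\le Ct^{-d}$ for $t\ge2$. By \eqref{close} there is a constant $C_2=C_2(N,m)$, and for each $K\ge2$ a number $\ep(K)\in(0,1]$, such that
\begin{equation}\label{step}
U\in\mathcal S(\ep,M_0),\quad \ep\le\ep(K)\quad\Longrightarrow\quad E_\ep(K;U)\le C_2K^{-d}.
\end{equation}

Let $b\le1$ and $b<\beta$. Then $d_b:=b\nu-k-2<d$, so we can fix $K$ with $C_2(4K)^{d_b}K^{-d}\le M_0$. Let $u$ solve \eqref{dw}, and put
\[
T_i=(4K)^iT_0,\qquad U_i=u^{T_i,\,\eta T_i^b},\qquad \ep_i=\eta T_i^{b-1}.
\]
Choose $T_0\ge1$ so large that $G_{\ep_i}(1/4;U_i)\le M_0$ for all $i$ and all $\eta>0$. This is possible by \eqref{sc} and Lemma \ref{wen}. Then choose $\eta\le\ep(K)$ so small that
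\[
Y_i:=E_{\ep_i}(1/4;U_i)=\eta^\nu T_i^{d_b}E(T_i/4;u)
\]
satisfies $Y_0\le M_0$. Since $Y_{i+1}=(4K)^{d_b}E_{\ep_i}(K;U_i)$, \eqref{step} gives $Y_i\le M_0$ for all $i$ by induction. As the energy is nonincreasing, $E(t;u)\le Ct^{-d_b}$ for $t\ge1$. If $\beta>1$ we take $b=1$, so that $d_b=k-N$. If $\beta=1$ we take $b$ arbitrarily close to $1$. \qed

\end{document}
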